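\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\begin{document}
\begin{center}
{\Large\bf On Closed Euclidean Solutions of 2D Poincar\'e Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1cm}
\begin{abstract}
We prove that for any strictly convex Lagrangian of curvature and torsion, all
smooth Euclidean solutions on closed surfaces have zero torsion and constant
curvature. Convexity cannot be dropped: the Lagrangian
$\frac12(\rho^2+\alpha|q|^2+\lambda)$ admits a smooth sphere with torsion exactly
when $\alpha<0$ and $\alpha^2/4<\lambda<\alpha^2$, and this sphere is unique.
For this Lagrangian we also find, in every genus, all solutions with torsion
that have finite action and isolated singularities, and we determine which
cone angles occur.
\end{abstract}
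\vspace*{1cm}

Two-dimensional gravity acquires nontrivial field equations when the zweibein
and the Lorentz connection are varied independently. The model quadratic in
curvature and torsion [1] was integrated in [2], and general Lagrangians were
treated in [3,4]. The local theory is now part of the theory of Poisson sigma
models [5]. Solodukhin [4] also considered closed Euclidean surfaces. He stated
that all smooth solutions of the quadratic model on them have zero torsion and
constant curvature, and he left the conical solutions for later study. His
argument treats a certain closed one-form as harmonic on the whole surface.
That form is singular at the zeros of the torsion, so the argument is incomplete.

Maximally extended Euclidean solutions were later constructed by Katanaev, for
the quadratic model in [6] and for metrics with a Killing vector in [7].
Dilaton models were treated similarly in [8]. This method gives surfaces of
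revolution and their coverings. A smooth sphere arises if the cones at the two
poles can be removed together, which has to be decided model by model.

In this note we first exclude such spheres for all convex Lagrangians at once,
with no assumption that the Hessian is nondegenerate (Theorem 1). We then
integrate the quadratic model on punctured Riemann surfaces of any genus,
assuming only finite action at the punctures (Theorem 2). We count the
solutions with a given ratio of cone angles at the two poles. It follows that
the statement of [4] fails in an explicit range of couplings and holds outside
it (Theorem 3). Finally we solve the problem of prescribed cone angles in every
genus (Theorem 4). We know [6] only through the accounts in [7,8], and we claim
no priority for individual surfaces of revolution of the quadratic model,
including the smooth sphere.

Theorem 1 is analogous to Calabi's theorem on extremal metrics of surfaces and
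to the Kazdan--Warner obstruction [9]. The use of meromorphic differentials for
conical metrics is taken from work on singular extremal metrics [10] and on
spherical metrics [11,13].

\bigskip

Let $M$ be a closed connected oriented surface. We use complex notation, as in
[8]. Put $\vartheta=e^0+ie^1$, so that $ds^2=|\vartheta|^2$ and the area form is
$V=\frac i2\vartheta\wedge\bar\vartheta$. The complex structure is the one in which
$\vartheta$ has type $(1,0)$. The curvature $\rho$ and the torsion $q=q^0+iq^1$
are defined by
\begin{equation}\label{def}
d\omega=\rho V,\qquad \nabla\vartheta\equiv d\vartheta-i\omega\wedge\vartheta=qV .
\end{equation}
With these signs $\int_M\rho V=2\pi\chi(M)$, where $\chi=2-2g$. The action is
$$
S=\int_M U(\rho,|q|^2)\,V ,
$$
where $U$ is smooth on $\mathbb R\times[0,\infty)$. We write $U_1,U_2$ for its
partial derivatives and put $L(\rho,Q)=U(\rho,Q^2)$. The Lagrangian is called
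convex if $L$ is convex on $\mathbb R^2$. Introduce the momenta and the function
$W$ by
$$
X=U_1,\qquad p=2U_2\,q,\qquad W=\rho X+\Re(\bar pq)-U .
$$
We use them only as fields on $M$ and never invert these relations. Since
$\delta(UV)=X\,d\delta\omega+\Re(\bar p\,\delta(\nabla\vartheta))-W\delta V$,
the field equations are
\begin{equation}\label{eom}
dX=-\Im(\bar p\,\vartheta),\qquad \nabla p\equiv dp-i\omega p=-iW\vartheta .
\end{equation}
The definition of $W$ also gives
\begin{equation}\label{dW}
dW=\rho\,dX+\Re(\bar q\,\nabla p).
\end{equation}

\bigskip

Consider a smooth solution on $M$ with $p\not\equiv0$. By (\ref{eom}) the form
$\nabla p$ has type $(1,0)$. If $\beta$ is a local solution of
$\bar\partial\beta=i\omega^{0,1}$, then $e^{-\beta}p$ is holomorphic. So the zeros of
$p$ are isolated. Near a zero $p=z^jf$, with $j\ge1$, $f$ smooth and $f(0)\ne0$.
Choose the coordinate so that $\vartheta=dz$ at $z=0$. Then
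$$
jf(0)z^{j-1}+O(|z|^j)=-iW\,(1+O(|z|)).
$$
Since $W$ is real in every direction of approach, $j=1$ and $W_0\equiv W(0)\neq0$.
Thus
\begin{equation}\label{zero}
p=-iW_0z+O(|z|^2),\qquad X=X(0)-\tfrac12W_0|z|^2+O(|z|^3).
\end{equation}
Every zero of the vector field $p$ has index one, so there are $\chi(M)$ of them.
The non-constant function $X$ has a maximum and a minimum, and $p$ vanishes at
both. Hence $M$ is a sphere and there are no other zeros. By (\ref{zero}) the
values of $W$ at the maximum and at the minimum satisfy $W_+>0>W_-$.

The function $U_2$ does not vanish on $M$. This is clear where $p\ne0$. If $U_2$
vanished at a zero of $p$, then $dp=2q\,dU_2$ would have rank at most one there,
contrary to (\ref{zero}). So $\mu=1/(2U_2)$ is smooth and nowhere zero, and
$q=\mu p$. Put $P=|p|$ and $Q=\mu P$. Then
$$
X=L_\rho(\rho,Q),\qquad P=L_Q(\rho,Q).
$$

Away from the two zeros define the gauge invariant one-form
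$\zeta=\Re(\vartheta/p)$. Since $\nabla p\wedge\vartheta=0$, we have
\begin{equation}\label{dzeta}
d(\vartheta/p)=\mu V,\qquad d\zeta=\mu V .
\end{equation}
The first equation (\ref{eom}) gives $\bar p\vartheta/P=P\zeta-i\,dX/P$, whence
$V=dX\wedge\zeta$. Let a dot denote the derivative along the unit vector $n$ with
$\vartheta(n)=-ip/P$. Then $\zeta(n)=0$, and (\ref{eom}), (\ref{dW}) give
\begin{equation}\label{dots}
\dot X=P,\qquad \dot P=-W,\qquad \dot W=\rho P-QW .
\end{equation}
In particular $dG\wedge\zeta=(\dot G/P)V$ for any function $G$.

The main step is to consider the function
$$
N=W^2+\rho P^2-QPW .
$$
Differentiating it with the help of (\ref{dots}) we find
$$
\dot N=P(\dot\rho P-\dot QW)-QN=PC-QN,
$$
where
\begin{equation}\label{C}
C=\dot\rho\dot X+\dot Q\dot P
=L_{\rho\rho}\dot\rho^2+2L_{\rho Q}\dot\rho\dot Q+L_{QQ}\dot Q^2 .
\end{equation}
The function $C$ is bounded, because $\rho$ and $Q$ are Lipschitz. Together with
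(\ref{dzeta}) this gives
\begin{equation}\label{dN}
d(N\zeta)=C\,V .
\end{equation}

By (\ref{zero}) the integral of $\zeta$ over a small positively oriented circle
around a zero tends to $-2\pi/W_0$, while $N\to W_0^2$. Stokes' theorem applied
to (\ref{dzeta}) and (\ref{dN}) therefore yields
$$
\int_M\mu V=2\pi\Big(\frac1{W_+}+\frac1{W_-}\Big),\qquad
\int_MCV=2\pi(W_++W_-).
$$
Since $W_+W_-<0$, we arrive at the identity
\begin{equation}\label{id}
\int_M\Big(C+\frac{|W_+W_-|}{2U_2}\Big)V=0 .
\end{equation}

Suppose now that $L$ is convex. Then $C\ge0$. As $L$ is even in $Q$, we also have
$\mu P^2=QL_Q\ge0$, so $\mu>0$. This contradicts (\ref{id}). Hence for convex $L$
every solution has $p\equiv0$, and (\ref{eom}) says that $X$ is constant and
$L=\rho X$. The tangent plane to $L$ at any value taken by the solution gives
$L(\rho',Q')\ge X\rho'$ for all $\rho',Q'$. So every field configuration on $M$
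has action at least $2\pi\chi(M)X$, and our solution attains this value. If $L$
is strictly convex, then $L_Q=0$ forces $q=0$, and $L_\rho(\rho,0)=X$ forces
$\rho$ to be constant. We have proved the following.

\medskip
{\it Theorem 1}: Consider a smooth solution of (\ref{eom}) on a closed surface $M$.

(a) For arbitrary $U$, either $p\equiv0$, or $M$ is a sphere, $p$ has exactly two
zeros, and the identity (\ref{id}) holds.

(b) If $L$ is convex, then $p\equiv0$ and the solution is an absolute minimum of
the action on $M$.

(c) If $L$ is strictly convex, the solutions are exactly the surfaces with zero
torsion and with constant curvature satisfying $\rho L_\rho(\rho,0)=L(\rho,0)$.

\bigskip

From now on we take the quadratic model
$$
U=\tfrac12(\rho^2+\alpha|q|^2+\lambda),\qquad \alpha\ne0,
$$
which is convex only for $\alpha>0$. With $x=\rho/\alpha$ and
$\ell=\lambda/\alpha^2$, the equations (\ref{eom}) become the Euclidean
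equations (2), (3) of [4]:
\begin{equation}\label{kv}
dx=-\Im(\bar q\vartheta),\qquad
\nabla q=-\tfrac i2\big(|q|^2+\alpha(x^2-\ell)\big)\vartheta .
\end{equation}

We now allow singularities. Let $M$ be a closed Riemann surface and $\Sigma$ a
finite subset. By a {\it finite-action solution} we mean a smooth solution on
$M\setminus\Sigma$, compatible with the complex structure, such that
\begin{equation}\label{fin}
\int(1+\rho^2+|q|^2)\,V<\infty .
\end{equation}
The solutions with $q\equiv0$ are the metrics of constant curvature with
$\rho^2=\lambda$. We assume $q\not\equiv0$ and then speak of a solution {\it with
torsion}. As before, the zeros of $q$ are isolated in $M\setminus\Sigma$.

Equations (\ref{kv}) have the well-known first integral [2,4]
\begin{equation}\label{H}
e^x|q|^2=H(x)\equiv\alpha\,(E-w(x)),\qquad w(x)=e^x(x^2-2x+2-\ell),
\end{equation}
where $E$ is a constant and $w'=e^x(x^2-\ell)$. On the connected set where
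$q\ne0$, the function $x$ takes values in one component $(x_-,x_+)$ of
$\{H>0\}$. On that set consider the $(1,0)$-form
$$
\Omega=ie^{-x}\vartheta/q .
$$
We have $d(\vartheta/q)=V$ and $dx\wedge\vartheta=qV$, so $\Omega$ is closed and
hence holomorphic. Moreover
\begin{equation}\label{psi}
\Omega=d\psi+i\xi,\qquad \psi=\Psi(x),\qquad V=e^xH\,d\psi\wedge\xi ,
\end{equation}
where $\Psi$ is a fixed primitive of $1/H$ and $\xi$ is the one-form used in [4].

Let us show that $\Omega$ is meromorphic on all of $M$. In a local coordinate take
the gauge $\vartheta=e^hdz$. The relation $\nabla\vartheta=dx\wedge\vartheta$ gives
\begin{equation}\label{conf}
\omega=-\ast d(h-x),\qquad -\Delta(h-x)=\rho e^{2h},
\end{equation}
and (\ref{kv}) gives $|Dx|=|q|e^h$. Here $\Delta$ and $D$ are the flat Laplacian and
gradient. We have $\Omega=dz/f$, where $f=-ie^{x-h}q$ is holomorphic off $\Sigma$,
also at the zeros of $q$, and
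\begin{equation}\label{logf}
\log|f|=\log|Dx|+x-2h .
\end{equation}
Let $z=0$ be a point of $\Sigma$, and let $\langle\cdot\rangle$ be the mean over the
circle $|z|=e^{-t}$. By (\ref{fin}) the functions $e^{2h}$, $\rho e^{2h}$ and
$|Dx|^2$ are integrable near $0$. Therefore $d\langle x\rangle/dt$ is square
integrable, and by (\ref{conf}) $d\langle h-x\rangle/dt$ is bounded. So
$\langle x\rangle$ and $\langle h\rangle$ are $O(t)$.

There is also a sequence $t\to\infty$ along which
$\langle e^{2h}+|Dx|^2\rangle\le e^{2t}$. On these circles the oscillation of $x$ is at
most $2\pi$, so $\langle|x|\rangle=O(t)$. By Jensen's inequality
$\langle\log^+|Dx|\rangle$ and $\langle h^+\rangle$ are $O(t)$, and hence so is
$\langle|h|\rangle=2\langle h^+\rangle-\langle h\rangle$. Thus (\ref{logf}) gives
$\langle\log^+|f|\rangle=O(t)$ along the sequence. Write
$f=f_1(1/z)+O(1)$ with $f_1$ entire. The maximum of $\log^+|f_1|$ on a circle is at
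most three times its mean on the circle of twice the radius. By Cauchy's
estimates $f_1$ is a polynomial, which proves the claim.

Since $\psi$ is single-valued, all periods of $\Omega$ are imaginary and its
residues are real. A non-constant harmonic function on a finitely punctured
closed surface is unbounded above and below. So $\Psi$ maps $(x_-,x_+)$ onto
$\mathbb R$.

All poles of $\Omega$ are simple. Indeed, near a pole of higher order every level
set of $\psi$ meets all small circles, and so it has infinite length in the metric
$|\Omega|^2$. By (\ref{psi}) the region $0\le\psi\le1$ would have infinite area.

Let $F$ be the sum of the positive residues. The integral of $\xi$ over any regular
level set of $\psi$ is $2\pi F$. Hence for $G\ge0$
$$
\int G(x)\,V=2\pi F\int_{x_-}^{x_+}G(x)e^x\,dx .
$$
It follows that (\ref{fin}) holds exactly when $x_+$ is finite and either $x_-$ is
finite or $E=0$. In both cases $H$ tends to zero at the two ends of the interval.
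So $w$ is not monotonic, which means $\lambda>0$. Put $m=\sqrt\ell$. The function $w$
increases from $w(-\infty)=0$ to $w(-m)=2e^{-m}(1+m)$, decreases to
$w(m)=2e^m(1-m)$, and then increases to infinity. The admissible values of $E$,
each with a unique interval, are therefore
\begin{equation}\label{adm}
\begin{array}{lll}
\alpha>0:& w(m)<E\le w(-m),& -m\le x_-<m<x_+;\\[1mm]
\alpha<0:& \max(0,w(m))\le E<w(-m),\quad& -\infty\le x_-<-m<x_+\le m .
\end{array}
\end{equation}

Conversely, take an admissible $E$, a meromorphic differential $\Omega\ne0$ with
simple poles and imaginary periods, and a primitive $\psi$ of $\Re\Omega$. Away
from the zeros and poles put
\begin{equation}\label{sol}
x=\Psi^{-1}(\psi),\quad q=\sqrt{e^{-x}H},\quad \vartheta=-ie^xq\,\Omega,\quad
\omega=\tfrac12(H-H')\Im\Omega .
\end{equation}
Then $dx=H\Re\Omega$ and $\nabla q=-\frac12(H-H')q\,\Omega$, which are the equations
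(\ref{kv}). Next, $\nabla\vartheta=dx\wedge\vartheta=qV$. Finally
$H'-H''=2\alpha xe^x$ gives $d\omega=\alpha xV$. So (\ref{sol}) is a solution, with
metric $ds^2=e^xH|\Omega|^2$.

It remains to describe the singular points. A zero of $\Omega$ of order $j$ is a
cone of angle $2\pi(j+1)$. At a pole we may write $\Omega=c\,dz/z$. There $x$ tends to
$x_-$ if $c>0$ and to $x_+$ if $c<0$. Put $\kappa_\pm=\frac12|H'(x_\pm)|$. If the
relevant $\kappa_\pm$ is positive, then $x-x_\pm$ is an analytic function of
$|z|^{2\gamma}$ with a simple zero, where
\begin{equation}\label{angle}
\gamma=|c|\,\kappa_\pm .
\end{equation}
The metric is $|z|^{2\gamma-2}|dz|^2$ times a positive analytic function of
$|z|^{2\gamma}$, so the point is a cone of angle $2\pi\gamma$. For $\gamma=1$ the
metric and $x$ are smooth, and by (\ref{conf}) so is the connection.

The constants $\kappa_\pm$ can vanish only at the endpoint of the range of $E$
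included in (\ref{adm}). A double zero of $H$ gives a {\it cusp},
$ds^2\sim{\rm const}\,|dz|^2/(|z|\log|z|)^2$. The case $x_-=-\infty$ requires
$\alpha<0$ and $m\ge1$. It gives an end at infinite distance $\int dx/|q|$ along
which $\rho\to+\infty$, and we call it a {\it horn}. This establishes

\medskip
{\it Theorem 2}: Finite-action solutions with torsion exist only for $\lambda>0$.
In every genus they are, up to local rotations, exactly the fields (\ref{sol}),
where $E$ satisfies (\ref{adm}) and $\Omega\neq0$ has only simple poles and imaginary
periods. Every non-removable singularity is a cone, a cusp or a horn.

\bigskip

By (\ref{angle}), the possible angles depend on the ratio
$$
r=\kappa_+/\kappa_-=|w'(x_+)/w'(x_-)| ,
$$
defined for $E$ in the interior of the range (\ref{adm}). We follow $r$ as the
interval $(x_-,x_+)$ grows from a point. That point is a nondegenerate extremum of
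$w$, so $r$ starts from the limiting value $1$. There are three cases.

\medskip
{\it A. $\alpha>0$}.

Regard $y_\pm=w'(x_\pm)^2$ as functions of $E$. They vanish at $E_0=w(m)$ and satisfy
$dy/dE=2w''$, $d^2y/dE^2=2w'''/w'$, where
$$
w''=e^x(x^2+2x-\ell),\qquad w'''=w''+2e^x(x+1).
$$
For $x>m$ both $w'$ and $w'''$ are positive. So $y_+$ is strictly convex and
$y_+/(E-E_0)$ increases strictly. While $x_->\sqrt{1+\ell}-1$ we have
$w'''>w''>0>w'$ at $x_-$, so $y_-$ is concave. After that $w''(x_-)<0$ and $y_-$
decreases. Thus $y_-/(E-E_0)$ decreases throughout. At the end of the range
$y_-\to0$. So $r$ increases strictly from $1$ to $\infty$.

\medskip
In the two remaining cases $\alpha<0$ and $E>0$, and the interval grows with
$\tau=-\log E$. Put
$$
u=\frac{2m}{m+x},\qquad v=\frac{2m}{m-x},\qquad
k=\frac{1-m}{1+m},\qquad \delta=\frac{2m^2}{1+m},
$$
so that $uv=u+v$. Expansion in partial fractions gives
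\begin{equation}\label{pf}
\frac{ww''}{w'^2}=1-\frac{1+m}{4m^3}(u^2-kv^2),\qquad
-\frac w{w'}=\frac{1+m}{2m^2}(u+kv-\delta).
\end{equation}
Write $[G]=G(x_+)-G(x_-)$. Since $dx_\pm/d\tau=-w/w'$, we get
\begin{equation}\label{Y}
\frac{d\log r}{d\tau}=\frac{1+m}{4m^3}\,Y,\qquad Y=[u^2-kv^2].
\end{equation}
Note that $v_+>1>v_->0$. We also put $s=x_++m>0$.

\medskip
{\it B. $\alpha<0$, $m\ge1$}.

We have $w(-m+s)=e^{s-m}\big(s^2-2(m+1)(s-1)\big)$. Since $w(2-m)\le0<E$ and $w$
decreases on $[-m,m]$, it follows that $s<2$. Then
\begin{align*}
e^m\big(w(-m-s)-w(-m+s)\big)&=4(m+1)(s\cosh s-\sinh s)-2s^2\sinh s\\
&\ge e^{-s}(2+s)^2-e^s(2-s)^2>0 .
\end{align*}
Here we replaced $m+1$ by $2$ and used $e^s<(2+s)/(2-s)$. Hence $x_-<-m-s$, that is,
$u_+^2>u_-^2$. As $k\le0$, we obtain $Y>0$. When $E\to0$ we have $w'(x_-)\sim E$, while
$w'(x_+)$ has a nonzero limit if $m>1$ and is of order $\sqrt E$ if $m=1$. So again
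$r$ increases strictly from $1$ to $\infty$.

\medskip
{\it C. $\alpha<0$, $0<m<1$}.

Now $0<k<1$ and $0<\delta<1$. At the end of the range $x_+\to m$ and $x_-$ stays finite,
so $r\to0$. We compute the sign of $dY/d\tau$ at a zero of $Y$. We use (\ref{pf}) and
the identities
$$
(u^2-kv^2)'=-\frac{u^3+kv^3}m,\qquad (u^3+kv^3)(u+kv)=(u^2-kv^2)^2+k(u+v)^3 .
$$
They show that at such a zero
\begin{equation}\label{dY}
\frac{dY}{d\tau}=-\frac{1+m}{2m^3}\Big(k[(u+v)^3]-\delta[u^3+kv^3]\Big).
\end{equation}
Let $\sigma=(v_+-1)(1-v_-)$, which increases strictly with $\tau$ from $0$. Put
$s_1=v_++v_-$ and $s_2=v_+v_-=s_1-1-\sigma$. From $u=v/(v-1)$ we have
$$
[u]=[v]/\sigma,\qquad u_+u_-=-s_2/\sigma,\qquad u_++u_-=(2+2\sigma-s_1)/\sigma .
$$
The condition $Y=0$ reads $u_++u_-=k\sigma s_1$. It gives
$$
s_1=\frac{2(1+\sigma)}{1+k\sigma^2},\qquad
s_2=\frac{(1+\sigma)(1-k\sigma^2)}{1+k\sigma^2}.
$$
Now apply the formula $[G^3]=[G]\big((G_++G_-)^2-G_+G_-\big)$ to $u$, $v$ and $u+v=uv$.
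With the positive factor $K=[v](1+\sigma)\sigma^{-2}(1+k\sigma^2)^{-2}$ we find
$[(u+v)^3]=KN_1$ and $[u^3+kv^3]=KN_2$, where
\begin{align*}
N_1&=(1+\sigma)^2\big(4\sigma(1+k\sigma)^2+(1-k\sigma^2)^2\big),\\
N_2&=4k\sigma^2(1+\sigma)(1+k\sigma)+(1-k\sigma^2)^2(1+k\sigma^2)\\
&=1+3k\sigma^2+4k(1+k)\sigma^3+3k^2\sigma^4+k^3\sigma^6 .
\end{align*}
Expanding, we have
\begin{align*}
kN_1-N_2={}&k-1+6k\sigma+6k(1+k)\sigma^2+4k^2(2+k)\sigma^3\\
&+3k^2(1+3k)\sigma^4+6k^3\sigma^5 .
\end{align*}
So the polynomial $\Pi=kN_1-\delta N_2=(kN_1-N_2)+(1-\delta)N_2$ increases strictly for
$\sigma>0$, and $\Pi(0)=k-\delta=1-2m$. By (\ref{dY}), at every zero of $Y$ the sign of
$dY/d\tau$ is opposite to that of $\Pi(\sigma)$.

Near the start of the family Taylor's formula gives
\begin{equation}\label{start}
\log r=\frac{2w'''(-m)}{3w''(-m)}\,s+O(s^2)=\frac{2(2m-1)}{3m}\,s+O(s^2).
\end{equation}
If $m<1/2$, then $Y$ is negative at points arbitrarily near the start, and
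$dY/d\tau<0$ at any zero. Hence $Y<0$ everywhere. For $m=1/2$ continuity in $m$ gives
$Y\le0$. A zero would still have $dY/d\tau<0$, so there is none. Thus for $m\le1/2$ the
ratio decreases strictly from $1$ to $0$.

If $m>1/2$, then $\Pi$ has one positive root $\sigma_*$. By (\ref{start}) $Y$ is positive
at points arbitrarily near the start. For $\sigma<\sigma_*$ any zero would have
$dY/d\tau>0$, so $Y>0$ there. For $\sigma>\sigma_*$ it has at most one zero, and once
negative it stays negative. Since $r\to0$, the ratio increases strictly to a maximum
$r_*(m)>1$ and then decreases strictly to $0$.

\medskip
A smooth closed solution with torsion corresponds to an $\Omega$ without zeros. Then $M$ is
a sphere and $\Omega=c\,dz/z$. By (\ref{angle}) smoothness means $r=1$ and
$|c|=1/\kappa_+$. The sign of $c$ and the constant in $\psi$ are absorbed by a change of
$z$. We have thus obtained

\medskip
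{\it Theorem 3}: For $\lambda>0$ the set of values of $r$ is
$$
{\cal R}=\begin{cases}
(1,\infty)&\text{if }\alpha>0,\text{ or if }\alpha<0\text{ and }\lambda\ge\alpha^2,\\
(0,r_*],\ \ r_*>1,&\text{if }\alpha<0\text{ and }\alpha^2/4<\lambda<\alpha^2,\\
(0,1)&\text{if }\alpha<0\text{ and }\lambda\le\alpha^2/4 .
\end{cases}
$$
In the second case each value in $(1,r_*)$ is taken for exactly two values of $E$. Every
other value is taken once. A smooth closed solution with torsion exists if and only if
\begin{equation}\label{win}
\alpha<0,\qquad \alpha^2/4<\lambda<\alpha^2 .
\end{equation}
It is a sphere, and it is unique up to diffeomorphisms and local rotations.

\medskip
This sphere can be written explicitly, which checks its existence independently of
case C. For $a>0$ put
$$
b=\frac{a\sinh^2a}{\sinh a\cosh a-a},\qquad
\ell=1+a^2+b^2-2ab\coth a=1-\frac{a^2(\sinh^2a-a^2)}{(\sinh a\cosh a-a)^2}.
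$$
For $y=x-1+b$ in $[-a,a]$ let
$$
|q|^2=\alpha T(y),\qquad T(y)=a^2-y^2+2by+\frac{2ab}{\sinh a}(e^{-y}-\cosh a).
$$
One verifies directly that
$$
T+T'=\ell-x^2,\qquad T(\pm a)=0,\qquad e^aT'(a)+e^{-a}T'(-a)=0 .
$$
These are the conditions (\ref{H}), $H(x_\pm)=0$ and $r=1$. Since $b>1$, we have
$T'(-a)=2a(1-b)+2b(1-a\coth a)<0$, and so $T'(a)>0$. Hence $x_-<-m<x_+<m$, which is the
case $\alpha<0$ of (\ref{adm}). The metric is
$$
ds^2=e^x\big(H\,d\phi^2+dx^2/H\big),\qquad 0\le\phi<2\pi/\kappa_+ .
$$
The parameter $\ell$ tends to $1/4$ as $a\to0$ and to $1$ as $a\to\infty$, so the whole
range (\ref{win}) is covered.

\bigskip

Finally we prescribe the genus $g$ and cone angles $2\pi\gamma_1,\dots,2\pi\gamma_n$, with
$\gamma_i>0$ and $\gamma_i\ne1$. The complex structure and the positions of the cones are
left free. Given a finite-action solution with torsion and exactly these singularities,
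divide the indices into three sets. The set $J_0$ labels the zeros of $\Omega$, and $J_\pm$
labels the cones where $x=x_\pm$. Let $n_\pm$ be the number of smooth points where
$x=x_\pm$. Counting the zeros and poles of $\Omega$ we get
\begin{equation}\label{c1}
\gamma_i\in\mathbb Z\ \ (i\in J_0),\qquad
\sum_{i\in J_0}(\gamma_i-1)=2g-2+|J_+|+|J_-|+n_++n_- .
\end{equation}
By (\ref{angle}) and the residue theorem the numbers
$A_\pm=n_\pm+\sum_{i\in J_\pm}\gamma_i$ equal $F\kappa_\pm$. Therefore
\begin{equation}\label{c2}
A_\pm>0,\qquad A_+/A_-\in{\cal R},
\end{equation}
and the residues of $\Omega/F$ are
\begin{equation}\label{res}
\mp\gamma_i/A_\pm\quad(i\in J_\pm),\qquad \mp1/A_\pm\quad(n_\pm\text{ times}).
\end{equation}
Conversely, given (\ref{c1}) and (\ref{c2}), choose $E$ with $r=A_+/A_-$ and put
$F=A_+/\kappa_+$. By Theorem 2 it is enough to find a differential with imaginary periods,
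simple poles with residues (\ref{res}), and zeros of orders $\gamma_i-1$, $i\in J_0$.

For $g=0$ the periods are imaginary automatically, and we use a theorem of Eremenko [11] and
of Gendron and Tahar [12, Th\'eor\`eme 1.2(ii)]. Let $\nu\ge2$ nonzero residues with sum zero
be given, together with positive orders $j_i$ with sum $\nu-2$. The theorem says that a
differential on the sphere with these simple poles and zeros exists, except in one case. The
exception occurs when the residues are proportional to integers with no common divisor whose
positive members have sum at most $\max j_i$. If the numbers (\ref{res}) are rational, this sum
is their least common denominator. Otherwise they are not proportional to integers.

For $g\ge1$ there is no obstruction. This is known (see [12,13]), and we give a short
construction that controls the periods. Let $\nu$ be the number of poles. Divide a circle of
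length $2\pi$ into arcs of lengths $2\pi c$, one for each positive number $c$ in (\ref{res}).
Divide it again according to the negative numbers, with no division point in common. The
circle is cut into $\nu$ segments, each lying in one arc of each kind. Take the arcs as vertices
and the segments as edges. This bipartite graph is connected and has $\nu$ vertices and $\nu$
edges, so it has exactly one cycle.

Cut one segment of the cycle into $2g$ parts, which replaces its edge by $2g$ parallel edges.
The graph now consists of two vertices joined by $2g+1$ paths, with trees attached. Choose cyclic
orders at the vertices so that these paths have the same order at both of their ends. Since
$2g+1$ is odd, the resulting ribbon graph has one face.

For each vertex take a half-cylinder of circumference $2\pi|c|$ with coordinate $\psi+i\phi$,
where $\psi\le0$ for $c>0$ and $\psi\ge0$ for $c<0$. Arrange its segments along the boundary in
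the chosen cyclic order around the point at infinity, and glue the two copies of each segment
by a translation. Because there is one face, all endpoints become one point. After the points
at infinity are added, the surface has $\chi=\nu-(\nu+2g-1)+1=2-2g$. The differential
$d(\psi+i\phi)$ has the required residues and a single zero, of order $j=2g-2+\nu$, and $\psi$
is single-valued.

This zero is split by the surgery of [14]. Near it the differential is $d(z^{j+1})$. Replace
$z^{j+1}$ by the polynomial $G$ with $G(0)=0$ and
$G'=(j+1)\prod_{i\in J_0}(z-\varepsilon z_i)^{\gamma_i-1}$, where the $z_i$ are distinct. For
small $\varepsilon$ the function $G^{1/(j+1)}$ is a coordinate close to $z$ on a fixed annulus,
and we use it to glue the disc back. The residues are unchanged and $\psi$ remains
single-valued. This completes the proof of

\medskip
{\it Theorem 4}: Let $\lambda>0$. A finite-action solution with torsion, of genus $g$ and with
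exactly the cone angles $2\pi\gamma_1,\dots,2\pi\gamma_n$ as singularities, exists if and only
if there are a partition $\{1,\dots,n\}=J_0\cup J_+\cup J_-$ and integers $n_\pm\ge0$ such that

(a) the conditions (\ref{c1}) and (\ref{c2}) hold;

(b) if $g=0$ and the numbers (\ref{res}) are all rational, their least common denominator is at
least $\gamma_i$ for every $i\in J_0$.

\medskip
For example, take $g\ge1$ and one cone of angle $2\pi\gamma$. It must be a zero of $\Omega$, so
$\gamma$ is an integer, $n_++n_-=\gamma+1-2g$ and $n_\pm\ge1$. By Theorem 3 every integer
$\gamma\ge2g+2$ occurs for all $\alpha\neq0$ and $\lambda>0$. The value $\gamma=2g+1$ occurs
exactly in the range (\ref{win}), and no other value is possible.

\end{document}
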